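\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Rq}{R^{(q)}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Poset Ramsey numbers of linear lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linear lattice $L_n=L_n(q)$ is the poset of all subspaces of $\F_q^n$, ordered by inclusion.
Its poset Ramsey number $\Rq(L_n,L_n)$ is the least $N$ such that each blue/red coloring of $L_N$ has a monochromatic induced subposet isomorphic to $L_n$.
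This is the $q$-analogue of the diagonal Ramsey number of the Boolean lattice, whose order of growth is open.

We prove that $\Rq(L_n,L_n)=\Theta(n^2)$ for $q\ge 2^n$, and that with $k$ colors the order is $kn^2$ for $q\ge 2^{k^2n}$.
We settle the corresponding density problem over every finite field: the largest Lubell mass of a family of subspaces with no induced copy of $L_n$ is $\Theta(n^2)$, uniformly in $q$.
For two colors and fixed $q$ we obtain the lower bound $\Omega(n^{5/3})$, but not the order of growth.
\end{abstract}

\section{Introduction}

\subsection{Setting and background}

An \textit{embedding} of a poset $P$ into a poset $Q$ is a map $\phi\colon P\to Q$ for which $x\le y$ holds exactly when $\phi(x)\le\phi(y)$.
Its image is a \textit{copy} of $P$, so all copies in this paper are induced.
A family is \textit{$P$-free} if it contains no copy of $P$.

Let $Q_n$ denote the Boolean lattice of all subsets of an $n$-element set.
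Axenovich and Walzer \cite{AW} defined $R(Q_m,Q_n)$ as the least $N$ for which each blue/red coloring of $Q_N$ has a blue copy of $Q_m$ or a red copy of $Q_n$.
They proved $R(Q_m,Q_n)\le mn+m+n$ with the \textit{blob argument}, a form of the lexicographic product used by Kierstead and Trotter \cite{KT}.
The main question in the area is whether this simple bound has the right order on the diagonal.
A conjecture of Lu and Thompson \cite{LT} predicts that it does not, that is, $R(Q_n,Q_n)=o(n^2)$.

We study this question for the $q$-analogue of the Boolean lattice.
For a prime power $q$, the \textit{linear lattice} $L_n=L_n(q)$ consists of all subspaces of $\F_q^n$, ordered by inclusion. Let
\begin{multline*}
\Rq(L_m,L_n)=\min\{N\colon \text{each blue/red coloring of $L_N$ has}\\
\text{a blue copy of $L_m$ or a red copy of $L_n$}\}.
\end{multline*}
Similarly, $\Rq_k(L_n)$ is the least $N$ for which each $k$-coloring of $L_N$ has a monochromatic copy of $L_n$.
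A copy of $L_n$ need not be a sublattice, and it need not come from a linear map.
This separates our problem from the theorem of Graham, Leeb and Rothschild \cite{GLR}, where subspaces of one fixed dimension are colored and the monochromatic structure is itself a subspace.

Ramsey numbers for general families of host posets were considered by Cox and Stolee \cite{CS}, and forbidden subposets in linear lattices by, among others, Shahriari and Yu \cite{SY}.
We know of no earlier paper that poses or treats the question above for linear lattices.

\subsection{Summary of known results}

In the Boolean case the trivial lower bound $2n$ was raised to $2.02n$ by Winter \cite{WEH} and to $2.7n-O(1)$ by Ivan and Wessels \cite{IW}.
The first superlinear bound is a recent result of Gajdzica, Hodor and Micek \cite{GHM}.
We state it together with the upper bound of Axenovich and Winter \cite{AWd}.

\begin{theorem}[\cite{GHM}, \cite{AWd}]
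For sufficiently large $n$,
$$2^{-13}\left(\frac{n}{\ln n}\right)^{3/2}<R(Q_n,Q_n)\le n^2-(1-o(1))n\log n .$$
\end{theorem}

Here and below $\log$ has base $2$.
Two elementary arguments carry over to linear lattices.
Giving $n$ layers to each color shows $\Rq_k(L_n)\ge kn$.
The blob argument shows $\Rq(L_n,L_n)\le n^2+2n$, see Corollary \ref{cor:blob}.

The density version of the problem is measured by the Lubell mass.
\textit{Layer $i$} of $L_N$ is the set of its $i$-dimensional members.
If $\cF\subseteq L_N$ contains a proportion $\alpha_i$ of layer $i$, its \textit{Lubell mass} is $\ell(\cF)=\alpha_0+\dots+\alpha_N$.
In the Boolean lattice, M\'eroueh \cite{M} proved that the Lubell mass of a $P$-free family is bounded in terms of $P$. We put
$$\lambda_q(n)=\sup\{\ell(\cF)\colon N\ge 0,\ \cF\subseteq L_N \text{ is $L_n$-free}\}.$$

\subsection{New results}

In the next three theorems $c>0$ is an absolute constant, $n$ is any positive integer, and $q$ is any prime power.
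The first shows that the blob bound has the right order over large fields.

\begin{theorem}\label{thm:two}
We have
$$c\cdot\min\big\{n^2,\ n^{5/3}(\log q)^{1/3}\big\}\le \Rq(L_n,L_n)\le n^2+2n .$$
In particular, $\Rq(L_n,L_n)=\Theta(n^2)$ for $q\ge 2^n$.
\end{theorem}

\noindent So the linear analogue of the conjecture of Lu and Thompson fails when $q$ may grow with $n$.
The density version needs no assumption on the field.

\begin{theorem}\label{thm:lubell}
We have $cn^2\le \lambda_q(n)\le 9n^2+80n$.
\end{theorem}

\noindent The same two methods handle any number of colors.

\begin{theorem}\label{thm:multi}
Let $k\ge2$ and $t=\big\lceil (k^2n/\log q)^{1/3}\big\rceil$. Then
$$\frac{ckn^2}{t}\le \Rq_k(L_n)\le k(9n^2+80n).$$
In particular, $\Rq_k(L_n)=\Theta(kn^2)$ for $q\ge 2^{k^2n}$.
\end{theorem}

Table \ref{table} collects these bounds.
Its second row is where we fall short: for two colors and fixed $q$, the exponent is only placed between $5/3$ and $2$.
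We make no claim about the Boolean lattice.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{quantity} & \textbf{field} & \textbf{order} & \textbf{proof}\\ \hline\hline
$\Rq(L_n,L_n)$ & $q\ge 2^n$ & $\Theta(n^2)$ & Thm.~\ref{thm:two}\\ \hline
$\Rq(L_n,L_n)$ & every $q$ & $\Omega(n^{5/3})$ and $O(n^2)$ & Thm.~\ref{thm:two}\\ \hline
$\lambda_q(n)$ & every $q$ & $\Theta(n^2)$ & Thm.~\ref{thm:lubell}\\ \hline
$\Rq_k(L_n)$ & $q\ge 2^{k^2n}$ & $\Theta(kn^2)$ & Thm.~\ref{thm:multi}\\ \hline
\end{tabular}
\caption{Bounds for linear lattices. All implied constants are absolute.}
\label{table}
\end{table}

Section \ref{sec:prelim} contains notation, a linear version of the Chain Lemma, and a lemma on the structure of embeddings.
The upper bounds in Theorems \ref{thm:lubell} and \ref{thm:multi} are proved in Section \ref{sec:upper}, and all lower bounds in Section \ref{sec:lower}.
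Section \ref{sec:summary} compares the methods with earlier ones and lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and classic results}

All vector spaces are over $\F_q$ and have finite dimension.
We write $A\le B$ if $A$ is a subspace of $B$, and $L(V)$ for the poset of subspaces of $V$.
The \textit{interval} $[A,B]=\{S\colon A\le S\le B\}$ is a copy of $L_{\dim B-\dim A}$.
A \textit{point} is a one-dimensional subspace.
The annihilator of $S\le V$ is $S^\perp\le V^*$, and $S\mapsto S^\perp$ is an order-reversing bijection from $L(V)$ to $L(V^*)$.
A \textit{flag} is a maximal chain of subspaces.

We use the following counts without further comment.
\begin{itemize}
\item A space of dimension $d\ge1$ has at least $q^{d-1}$ and fewer than $q^d$ points.
\item It has at most $q^{sd}$ subspaces of dimension $s$, at most $q^{d^2}$ subspaces in total, and at most $q^{d^2}$ flags.
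\item If $S\le S'$ has codimension $s$, then $S$ has exactly $q^{s\dim S}$ complements in $S'$.
\end{itemize}

A \textit{random flag} $S_0<S_1<\dots<S_N$ of an $N$-dimensional space $V$ is a flag chosen uniformly.
It is a Markov chain, and $S_i$ is uniform in layer $i$.
Given $S_0,\dots,S_a$, the spaces $S_i/S_a$ with $i\ge a$ form a random flag of $V/S_a$.
This chain mixes quickly, by a well-known consequence of the spectrum of the Grassmann graph.

\begin{lemma}\label{lem:mixing}
Let $0\le a<b\le N$, and let $f$ and $g$ be real functions on layers $a$ and $b$. For a random flag,
$$\Var \E[g(S_b)\mid S_a]\le q^{a-b}\Var g(S_b),\qquad \Var \E[f(S_a)\mid S_b]\le q^{a-b}\Var f(S_a).$$
\end{lemma}

\begin{proof}
By the Markov property we may assume $b=a+1$. The case $a=0$ is trivial, so let $a\ge 1$.
Write $[i]=(q^i-1)/(q-1)$, and let $\mathbf M$ be the inclusion matrix of layer $a$ against layer $a+1$.
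The two conditional expectation operators are adjoint.
Their squared norm on functions of mean zero is the ratio of the second largest to the largest eigenvalue of $\mathbf M\mathbf M^{\mathsf T}$.

We have $\mathbf M\mathbf M^{\mathsf T}=[N-a]\,\mathbf I+\mathbf A$, where $\mathbf A$ is the adjacency matrix of the Grassmann graph on layer $a$.
By \cite[Theorem 9.3.3]{BCN} the eigenvalues of $\mathbf A$, in decreasing order, are
$$q^{i+1}[a-i][N-a-i]-[i],\qquad 0\le i\le\min\{a,N-a\},$$
and the first is simple.
So the two largest eigenvalues of $\mathbf M\mathbf M^{\mathsf T}$ are $[a+1][N-a]$ and $q[a][N-a-1]$.
As $q[i]\le[i+1]$ for all $i$, the ratio is at most $1/q$.
\end{proof}

\subsection{Red linear lattice versus blue intervals}

The Chain Lemma for Boolean lattices goes back to Gr\'osz, Methuku and Tompkins \cite{GMT}.
We need a version for subspaces in which single elements are replaced by intervals.
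The proof adapts the recursive labeling given by Axenovich and Winter \cite{AWi} and by Winter \cite{W3}.

\begin{lemma}\label{lem:chain}
Let $V=X\oplus Y$ with $\dim X=n$, and let $Y_0\le Y_1\le\dots\le Y_r\le Y$.
If $\cF\subseteq L(V)$ is $L_n$-free, then there are subspaces $U_1\le\dots\le U_r\le X$ such that at most $n$ of the intervals
$$[Y_{j-1}+U_j,\ Y_j+U_j],\qquad 1\le j\le r,$$
meet $\cF$.
\end{lemma}

\begin{proof}
We try to label the subspaces $U\le X$ in order of increasing dimension.
Let $j(U)$ be the least $j\in\{1,\dots,r\}$ that exceeds the labels of all proper subspaces of $U$ and for which $[Y_{j-1}+U,Y_j+U]$ meets $\cF$.
Let $\phi(U)$ be a member of $\cF$ in this interval.

Suppose that every $U$ receives a label. For $U'<U$ we have
$$\phi(U')\le Y_{j(U')}+U'\le Y_{j(U)-1}+U\le\phi(U).$$
Also $\phi(U)\cap X=U$, so $\phi(U')\le\phi(U)$ implies $U'\le U$.
Thus $\phi$ is an embedding into $\cF$, a contradiction.

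Hence the labeling first fails at some $U^{(0)}$.
As long as $U^{(i)}\ne0$, let $U^{(i+1)}$ be a proper subspace of $U^{(i)}$ with the largest label.
This ends with $U^{(p)}=0$ for some $p\le n$.
Put $j_0=r$, $j_{p+1}=0$, and $j_i=j(U^{(i)})$ for $1\le i\le p$.
Set $U_j=U^{(i)}$ for $j_{i+1}<j\le j_i$.
By the definition of the labels, the $j$th interval can meet $\cF$ only if $j\in\{j_1,\dots,j_p\}$.
\end{proof}

\begin{corollary}\label{cor:blob}
$\Rq(L_m,L_n)\le mn+m+n$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:chain} to the red family, with $r=n+1$ and $\dim Y_j=jm$.
If there is no red copy of $L_n$, one of the intervals is a blue copy of $L_m$.
\end{proof}

\subsection{Embedding of a linear lattice}

An embedding of $Q_n$ has a private ground element for each of the $n$ coordinates \cite{AW}.
For embeddings of $L_n$ we use the following substitute.
Let $S\le V$. A \textit{$(u,m)$-grid over $S$} is a pair $(\cA,\cB)$ of families, each consisting of $m$ subspaces of $V$ of dimension $u$, such that the $m^2$ spaces
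$$S+A+B,\qquad A\in\cA,\ B\in\cB,$$
are distinct and have dimension $\dim S+2u$. These spaces are the \textit{cells} of the grid.
A grid has $m^2$ cells but is described by only $2m$ subspaces, which will allow a union bound over all grids.

\begin{lemma}\label{lem:grid}
Let $\phi\colon L(E)\to L(V)$ be an embedding and let $U\le E$.
Let $d,u,m$ be positive integers with
$$2d\le\dim E-\dim U,\qquad u\le d-5,\qquad m\le q^{u(d-u-5)}.$$
Then there is a $(u,m)$-grid over $\phi(U)$ in which each cell lies in $\phi(U^+)$ for some $U^+\ge U$ with $\dim U^+\le\dim U+2u$.
\end{lemma}

\begin{proof}
Let $U\le U'\le E$, and let $D\le E$ have dimension $d$ and satisfy $D\cap U'=0$. Put $Z=\phi(U')$.
\medskip

\noindent\textbf{Claim:} There are $m$ subspaces $A\le V$ of dimension $u$ such that $A\cap Z=0$, the spaces $Z+A$ are distinct, and each $A$ lies in $\phi(U+x_1+\dots+x_u)$ for some points $x_1,\dots,x_u$ of $D$.
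\smallskip

\noindent\textit{Proof of Claim:}
Fix a point $x$ of $D$. Choose a linear functional $f$ on $D$ and a vector $v\in\phi(U+x)$, uniformly and independently.
With probability at least $1/2$ the functional $f$ does not vanish on $x$.
In that case $U+x\not\le U'+\ker f$, hence $\phi(U+x)\not\le\phi(U'+\ker f)$, and so $v\notin\phi(U'+\ker f)$ with probability at least $1/2$.
We can therefore fix $v_x\in\phi(U+x)$ with
$$\PP_f\big(v_x\notin\phi(U'+\ker f)\big)\ge 1/4 .$$
In particular $v_x\notin Z$.

Call two points $x,x'$ equivalent if $Z+\langle v_x\rangle=Z+\langle v_{x'}\rangle$, and let $C$ be the class of $x$.
If $f$ vanishes on some $x'\in C$, then $\phi(U'+\ker f)$ contains $Z$ and $v_{x'}$, and hence $v_x$.
So with probability at least $1/4$, the functional $f$ vanishes on no member of $C$.
For distinct points, the events that $f$ vanishes on them are pairwise independent and have probability $1/q$.
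Chebyshev's inequality gives $1/4\le q/|C|$.
Thus there are at least $q^{d-1}/(4q)\ge q^{d-4}$ classes.
In other words, the vectors $v_x$ determine at least $q^{d-4}$ distinct points of $V/Z$.

Choose $u$ of these points one at a time, each outside the span of the earlier ones.
Each step has at least $q^{d-4}-q^u\ge q^{d-5}$ options.
A given $u$-dimensional subspace of $V/Z$ arises from at most $q^{u^2}$ sequences.
So there are at least $q^{u(d-u-5)}$ different spans, and for $m$ of them we take $A=\langle v_{x_1},\dots,v_{x_u}\rangle$. This proves the claim.
\medskip

Now choose $D_1,D_2\le E$ of dimension $d$ such that the sum $U+D_1+D_2$ is direct.
The claim with $(U',D)=(U,D_1)$ gives a family $\cA$, and with $(U',D)=(U+D_1,D_2)$ it gives a family $\cB$.
Write $S=\phi(U)$ and $Z=\phi(U+D_1)$.
For $A\in\cA$ and $B\in\cB$ we have $S+A\le Z$ and $B\cap Z=0$. Therefore
$$(S+A+B)+Z=Z+B\qquad\text{and}\qquad (S+A+B)\cap Z=S+A .$$
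So $S+A+B$ determines $A$ and $B$, and it has dimension $\dim S+2u$.
For $U^+$ we take the sum of $U$ and the $2u$ points belonging to $A$ and $B$.
\end{proof}

\section{Upper bounds on $\lambda_q(n)$ and $\Rq_k(L_n)$}\label{sec:upper}

\subsection{Counting flags}

We first show that very few flags can avoid a family of large Lubell mass in many long intervals.

\begin{lemma}\label{lem:flags}
Let $\cF\subseteq L_N$ satisfy $\ell(\cF)\ge 9n^2+79n+1$.
Then there are integers $0=y_0<y_1<\dots<y_{3n}\le N-n$ with $y_j-y_{j-1}>n$ and the following property.
For a random flag, the probability that at least $2n$ of the intervals
$$[S_{y_{j-1}+n},\ S_{y_j}],\qquad 1\le j\le 3n,$$
are disjoint from $\cF$ is less than $2^{-4n}q^{-n^2}$.
\end{lemma}

\begin{proof}
Let $\alpha_i$ be the density of $\cF$ in layer $i$, and put $h=n+11$.
Layers $1,\dots,N-n$ carry mass at least $3n(3n+26)$.
Let $y_j$ be the least integer such that layers $y_{j-1}+1,\dots,y_j$ carry mass at least $3n+25$.
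Each such block has mass less than $3n+26$, so $y_1,\dots,y_{3n}$ exist and $y_{3n}\le N-n$.
Moreover $y_j-y_{j-1}\ge 3n+25\ge 2h$.

Write $a_j=y_{j-1}+n$. For a layer $z$ in the $j$th block let $e(z)=\min\{z-a_j,\ y_j-z\}-h$.
At most $n+2h+1=3n+23$ layers of the block have $e(z)\le0$.
The layers with $e(z)\ge1$ and $\alpha_z<q^{-e(z)}$ carry mass less than $2$.
Hence some layer $z_j$ of the block has $e(z_j)\ge1$ and density at least $q^{-e(z_j)}$. That is,
$$\alpha_{z_j}\,q^{z_j-a_j}\ge q^h\qquad\text{and}\qquad \alpha_{z_j}\,q^{y_j-z_j}\ge q^h .$$

Let $\cD_j$ be the set of spaces $A$ in layer $a_j$ with $\PP(S_{z_j}\in\cF\mid S_{a_j}=A)<\alpha_{z_j}/2$.
By Lemma \ref{lem:mixing} and Chebyshev's inequality, the density of $\cD_j$ in its layer is at most
$$4q^{a_j-z_j}/\alpha_{z_j}\le 4q^{-h}.$$
Let $F_j$ be the event $S_{a_j}\in\cD_j$.
Let $G_j$ be the event that $F_j$ fails and $[S_{a_j},S_{y_j}]$ is disjoint from $\cF$.
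Fix indices $j_1<\dots<j_n$.
\medskip

\noindent\textbf{Claim 1:} $\PP(F_{j_1}\cap\dots\cap F_{j_n})\le(5q^{-h})^n$.
\smallskip

\noindent\textit{Proof of Claim 1:}
This is the standard estimate for walks on expanders, see \cite{AFWZ}.
Equip each layer with the uniform probability measure and the corresponding $L^2$-norm.
Let $\Pi_i$ be multiplication by the indicator of $\cD_{j_i}$.
Let $T_i$ be the conditional expectation operator from functions on layer $a_{j_{i+1}}$ to functions on layer $a_{j_i}$.
These layers are at least $2h$ apart.
By Lemma \ref{lem:mixing}, $T_i$ differs from the operator taking the mean by an operator of norm at most $q^{-h}$.
Hence $\|\Pi_iT_i\Pi_{i+1}\|\le 4q^{-h}+q^{-h}$.
By the Markov property the probability in question equals
$$\big\langle \Pi_1\mathbf 1,\ (\Pi_1T_1\Pi_2)\cdots(\Pi_{n-1}T_{n-1}\Pi_n)\,\Pi_n\mathbf 1\big\rangle\le 4q^{-h}(5q^{-h})^{n-1}.$$

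\noindent\textbf{Claim 2:} $\PP(G_{j_1}\cap\dots\cap G_{j_n})\le(2q^{-h})^n$.
\smallskip

\noindent\textit{Proof of Claim 2:}
Condition on $S_0,\dots,S_{a_j}$. This determines $G_1,\dots,G_{j-1}$ and $F_j$.
Suppose that $F_j$ fails, so the conditional probability $\alpha'$ of $S_{z_j}\in\cF$ is at least $\alpha_{z_j}/2$.
Under this conditioning, $\PP(S_{z_j}\in\cF\mid S_{y_j})$ has mean $\alpha'$.
By Lemma \ref{lem:mixing} in $V/S_{a_j}$, its variance is at most $q^{z_j-y_j}\alpha'$.
It vanishes on $G_j$.
So $G_j$ has conditional probability at most $q^{z_j-y_j}/\alpha'\le 2q^{-h}$, and the claim follows.
\medskip

If $2n$ of the intervals are disjoint from $\cF$, then $n$ of the events $F_j$ occur or $n$ of the events $G_j$ occur.
By the two claims this has probability at most
$$2\cdot 2^{3n}(5q^{-h})^n\le 2\left(\tfrac{40}{2048}\right)^nq^{-n^2}<2^{-4n}q^{-n^2}.\qedhere$$
\end{proof}

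\subsection{Proofs of the upper bounds in Theorems \ref{thm:lubell} and \ref{thm:multi}}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:lubell}]
Suppose that $\cF\subseteq L(V)$ is $L_n$-free and $\ell(\cF)>9n^2+80n$.
Take $y_0,\dots,y_{3n}$ from Lemma \ref{lem:flags}.
Fix $V=X\oplus Y$ with $\dim X=n$, and fix $Y_0\le\dots\le Y_{3n}\le Y$ with $\dim Y_j=y_j$.
For every $\gamma\in\mathrm{GL}(V)$ the family $\gamma^{-1}\cF$ is $L_n$-free.
By Lemma \ref{lem:chain} there is a sequence $U_1\le\dots\le U_{3n}\le X$ such that at least $2n$ of the intervals
$$I_j=[\gamma(Y_{j-1}+U_j),\ \gamma(Y_j+U_j)]$$
are disjoint from $\cF$. We say that this sequence \textit{serves} $\gamma$.

Now fix a sequence and choose $\gamma$ uniformly. Extend the chain
$$Y_0+U_1\le Y_1+U_1\le Y_1+U_2\le Y_2+U_2\le\dots\le Y_{3n}+U_{3n}$$
to a flag. Its image under $\gamma$ is a random flag $S_0<\dots<S_N$.
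Since $0\le \dim U_j\le n$, the interval $I_j$ contains $[S_{y_{j-1}+n},S_{y_j}]$.
By Lemma \ref{lem:flags}, the sequence serves $\gamma$ with probability less than $2^{-4n}q^{-n^2}$.

A sequence is determined by a flag of $X$ and a non-decreasing list of $3n$ dimensions.
So there are at most $q^{n^2}\binom{4n}{n}\le 2^{4n}q^{n^2}$ sequences.
Hence some $\gamma$ is served by none of them, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:multi}]
The whole lattice $L_N$ has Lubell mass $N+1$.
For $N=k(9n^2+80n)$, some color class has mass greater than $9n^2+80n$, and so contains a copy of $L_n$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{A random coloring}\label{sec:coloring}

Let $n\ge n_0$ and $w=\lfloor n/30\rfloor$.
Here $n_0\ge180$ is an absolute constant, large enough that for all $q\ge2$,
$$4w^2\ln q\le q^{3w/2}\qquad\text{and}\qquad n^2\sqrt{\log q}\le q^{w/4}.$$
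Let $t$ and $K$ be positive integers with $K\le q^{w/4}$, and let $V$ have dimension $N=Kw-1$.
Note that $4N^2\ln q\le q^{2w}$.

For $1\le j\le K$, \textit{slab $j$} consists of the spaces $S\le V$ with $(j-1)w\le\dim S<jw$.
For each slab $j$ we make the following random choices, all independently.
\begin{itemize}
\item Each $I\le V$ of dimension $s\ge t$ becomes a \textit{blue marker} of slab $j$ with probability $q^{-s(j+1)w}$.
\item Each $J\le V^*$ of dimension $s\ge t$ becomes a \textit{red marker} of slab $j$ with probability $q^{-s(K-j+2)w}$.
\item For each pair $I\le V$, $J\le V^*$, a fair coin decides whether $I$ \textit{beats} $J$ or $J$ beats $I$ in slab $j$.
\end{itemize}
Let $S$ lie in slab $j$.
A blue marker $I$ of slab $j$ is \textit{present} at $S$ if $I\le S$.
A red marker $J$ of slab $j$ is present at $S$ if $J\le S^\perp$.
Let $\beta(S)$ and $\rho(S)$ be the numbers of blue and red markers present at $S$.
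\begin{quote}
Color $S$ blue if some blue marker present at $S$ beats all red markers present at $S$. Otherwise color $S$ red.
\end{quote}
In particular, $S$ is red whenever some red marker present at $S$ beats all blue markers present at $S$.

If $S$ lies in slab $j$, then $(K-j)w\le\dim S^\perp<(K-j+1)w$.
So the distribution of markers and coins is symmetric under exchanging $V$ with $V^*$, blue with red, and $j$ with $K+1-j$.
Since $\dim S<jw$,
\begin{equation}\label{eq:mean}
\E\,\beta(S)\le\sum_{s\ge t}q^{sjw}\,q^{-s(j+1)w}\le 2q^{-tw},
\end{equation}
and the same bound holds for $\rho(S)$.

We need two properties of this experiment.
The first says that no chain sees many markers.
Call a chain \textit{thin} if it has at most one member in each slab.

\begin{lemma}\label{lem:few}
Let $M=4N^2/(tw)$. With probability at least $1-2q^{-N^2}$, the sum of $\beta$ and the sum of $\rho$ over every thin chain are both at most $M$.
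\end{lemma}

\begin{proof}
A thin chain extends to a flag $S_0<\dots<S_N$, and $\beta$ is non-decreasing along the flag within each slab.
So for $\beta$ it suffices to bound $\sum_j\beta(S_{jw-1})$ for every flag.
For a fixed flag this is a sum of independent indicators.
By \eqref{eq:mean} its mean $\mu$ is at most $2Kq^{-tw}\le q^{-tw/2}$.
Hence it exceeds $M$ with probability at most $\mu^{\lceil M\rceil}\le q^{-2N^2}$.
There are at most $q^{N^2}$ flags. The statement for $\rho$ follows by symmetry.
\end{proof}

The second property says that every large grid contains a marker that wins.
The blue markers are \textit{abundant} if the following holds for every $S\le V$ and every $u\ge t$ with $\rho(S)\le 2uw\log q$:
in each $(u,q^{8uw})$-grid over $S$, some cell contains a blue marker of the slab of $S$ that beats all red markers present at $S$.
Abundance of the red markers is defined symmetrically, with $\beta(S)$ in place of $\rho(S)$ and with grids over $S^\perp$ in $V^*$.

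\begin{lemma}\label{lem:abundant}
For any fixed choice of the red markers, the blue markers are abundant with probability at least $1-q^{-N^2}$.
The same holds with the colors exchanged.
\end{lemma}

\begin{proof}
Fix $S$ in slab $j$, an integer $u$ as in the definition, and a grid.
Put $s=2u$ and $m=q^{4sw}$. Note that $s\le N$.

In each of the $m^2$ cells, $S$ has $q^{s\dim S}\ge q^{s(j-1)w}$ complements $I$.
They have dimension $s\ge t$.
Different cells give different complements, since the cell equals $S+I$.
Such an $I$ is a blue marker of slab $j$ and beats all red markers present at $S$ with probability
$$q^{-s(j+1)w}\,2^{-\rho(S)}\ge q^{-s(j+2)w}.$$
These events are independent for different $I$.
So the probability that none occurs is at most
$$\exp\big(-m^2q^{-3sw}\big)=\exp\big(-mq^{sw}\big)\le q^{-4mN^2},$$
where we used $q^{sw}\ge q^{2w}\ge4N^2\ln q$.

For a given $u$ there are at most $q^{N^2}\cdot q^{2muN}\le q^{2mN^2}$ choices of $S$ and the grid.
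Summing over $u\le N$, the failure probability is at most $Nq^{-2N^2}\le q^{-N^2}$.
\end{proof}

These two properties force a monochromatic copy of $L_n$ to spread over many slabs.

\begin{lemma}\label{lem:escape}
Let $T\ge1$ be an integer and let $M\ge0$ satisfy
$$Tt+\frac{M}{w\log q}\le\frac n{30}.$$
\begin{enumerate}
\item[(i)] If the blue markers are abundant and the sum of $\rho$ over every thin chain is at most $M$, then no $T$ consecutive slabs contain a red copy of $L_n$.
\item[(ii)] If the red markers are abundant and the sum of $\beta$ over every thin chain is at most $M$, then no $T$ consecutive slabs contain a blue copy of $L_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\dim E=n$ and let $\phi\colon L(E)\to L(V)$ be an embedding.

(i) Suppose that the image of $\phi$ is red.
We construct $0=U_0\le U_1\le\dots\le U_T\le E$ such that $\phi(U_0),\dots,\phi(U_T)$ lie in strictly increasing slabs.
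This shows that the image meets at least $T+1$ slabs. Along the way we ensure
$$\dim U_{i+1}\le\dim U_i+2u_i,\qquad\text{where}\quad u_i=t+\left\lfloor\frac{\rho(\phi(U_i))}{w\log q}\right\rfloor .$$

Suppose that $U_0,\dots,U_i$ have been found, with $i<T$, and put $S=\phi(U_i)$.
The chain $\phi(U_0),\dots,\phi(U_i)$ is thin, so $u_0+\dots+u_i\le n/30$.
Hence $u_i\le n/30$ and $\dim U_i\le n/15$.
For $d=\lfloor 2n/5\rfloor$ we have $2d\le n-\dim U_i$ and
$$d-u_i-5\ge \tfrac{11}{30}n-6\ge 8w .$$
Lemma \ref{lem:grid} therefore gives a $(u_i,q^{8u_iw})$-grid over $S$.
As $t\ge1$, we have $\rho(S)\le u_iw\log q$.
By abundance, some cell contains a blue marker $I$ of the slab of $S$ that beats all red markers present at $S$.
This cell lies in $S'=\phi(U_{i+1})$ for some $U_{i+1}\ge U_i$ with $\dim U_{i+1}\le\dim U_i+2u_i$.

Assume that $S'$ lies in the same slab as $S$. Then $I$ is present at $S'$.
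Since $S'^\perp\le S^\perp$, each red marker present at $S'$ is present at $S$, and so is beaten by $I$.
Thus $S'$ is blue, a contradiction. Hence $S'$ lies in a higher slab, as required.

(ii) Suppose that the image of $\phi$ is blue.
The map $W\mapsto\phi(W^\perp)^\perp$ is an embedding of $L(E^*)$ into $L(V^*)$.
We apply the argument of (i) to it, with $\beta$ in place of $\rho$.
From a member $S$ of the image of $\phi$, each step now produces a member $S'\le S$ and a red marker $J\le S'^\perp$ of the slab of $S$ that beats all blue markers present at $S$.
If $S'$ lay in the same slab as $S$, then $J$ would be present at $S'$ and would beat all blue markers present there.
This would make $S'$ red. So each step moves to a lower slab, and again the image meets $T+1$ slabs.
\end{proof}

\subsection{Proofs of the lower bounds in Theorems \ref{thm:two}, \ref{thm:lubell} and \ref{thm:multi}}

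\begin{proof}[Proof of the lower bound in Theorem \ref{thm:multi}]
If $n<n_0$ or $t>n/60$, then $kn^2/t\le n_0kn$, and the bound follows from $\Rq_k(L_n)\ge kn$.
So let $n\ge n_0$ and $t\le n/60$. Put
$$T=\left\lfloor\frac{n}{60t}\right\rfloor\ge1\qquad\text{and}\qquad K=\left\lfloor\frac k2\right\rfloor T .$$
By the definition of $t$ we have $k^2n\le t^3\log q$, and so $k^2\le n^2\log q$.
Hence $K\le kn\le n^2\sqrt{\log q}\le q^{w/4}$, and the construction of Section \ref{sec:coloring} applies.

By Lemmas \ref{lem:few} and \ref{lem:abundant}, with probability at least $1-4q^{-N^2}>0$ the markers of both colors are abundant and all sums over thin chains are at most $M=4N^2/(tw)$.
Fix such an outcome. Since $N\le Kw$ and $2K\le kT$,
$$\frac{M}{w\log q}\le\frac{k^2T^2}{t\log q}\le\frac{k^2n^2}{3600\,t^3\log q}\le\frac{n}{3600}.$$
Also $Tt\le n/60$.
By Lemma \ref{lem:escape}, no $T$ consecutive slabs contain a monochromatic copy of $L_n$.

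Split the slabs into $\lfloor k/2\rfloor$ groups of $T$ consecutive slabs, and replace blue and red in each group by two colors used in no other group.
This $k$-coloring of $L_N$ has no monochromatic copy of $L_n$. Therefore
$$\Rq_k(L_n)\ge N+1=Kw\ge\frac k3\cdot\frac{n}{120t}\cdot\frac n{60}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The upper bound is Corollary \ref{cor:blob}.
For the lower bound take $k=2$ in Theorem \ref{thm:multi} and note that
$t\le 3\max\{1,(n/\log q)^{1/3}\}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:lubell}]
Any $n$ full layers form an $L_n$-free family of Lubell mass $n$, so we may assume $n\ge n_0$.
Use the construction with $t=1$ and $K=w$, but choose no red markers at all.
Then $N=w^2-1$, and a space is blue exactly when a blue marker is present at it.

By \eqref{eq:mean}, the expected Lubell mass of the blue family is at most $2w^2q^{-w}\le1/4$.
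By Markov's inequality and Lemma \ref{lem:abundant}, there is an outcome in which this mass is at most $1$ and the blue markers are abundant.
Lemma \ref{lem:escape}(i) with $T=w$ and $M=0$ shows that the red family is $L_n$-free.
Its Lubell mass is at least $N=\lfloor n/30\rfloor^2-1$.
\end{proof}

\section{Summary of approaches}\label{sec:summary}

\subsection{Proof techniques}

Our \textbf{upper bounds} follow the \textit{chain approach} of Gr\'osz, Methuku and Tompkins \cite{GMT}, in which the Chain Lemma is combined with a counting argument; see also Winter \cite{W3}.
We count flags in place of permutations.
The count is strong enough on the diagonal because of Lemma \ref{lem:mixing}.
A random flag loses a factor $q$ of variance at each step, whereas a random maximal chain of $Q_N$ mixes only over a constant fraction of its length.

Our \textbf{lower bounds} use the framework of Gajdzica, Hodor and Micek \cite{GHM}.
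From them we take the division into slabs, a coloring that is monotone within each slab, the ascent through a red copy and descent through a blue copy, and the idea of bounding the total cost along a chain.
Special sets that force a copy to skip layers appear earlier as the \textit{pivots} of Winter \cite{WEH} and of Ivan and Wessels \cite{IW}.

Two ingredients differ from these works.
First, our monotone test is a random tournament between blue and red markers, where \cite{GHM} uses transversals of random set systems.
It rests on the domination property of random tournaments observed by Erd\H{o}s \cite{E}.
Second, Lemma \ref{lem:grid} finds a product structure in an arbitrary embedding.

The size of the field matters in one place.
Beating $\rho$ opposing markers costs a factor $2^{-\rho}$, while the number of available cells is a power of $q$.
For $q\ge2^n$ this cost is small enough to leave a slab in a bounded number of steps on average.

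\subsection{Open problems}

The main gap concerns a fixed field.
By Theorem \ref{thm:lubell}, a subquadratic upper bound cannot follow from the Lubell mass of the larger color class alone.

\begin{question}
For fixed $q$, what is the order of growth of $\Rq(L_n,L_n)$?
\end{question}

Theorem \ref{thm:two} and Corollary \ref{cor:blob} give $\Rq(L_m,L_n)=\Theta(mn)$ for $q\ge 2^n$ whenever $m\le n$ and $m=\Omega(n)$.
Our coloring needs slabs of width $O(m)$ and at most $O(m)$ of them, so it says little when $m$ is much smaller than $n$.

\begin{question}
What is the order of growth of $\Rq(L_m,L_n)$ when $m=o(n)$?
\end{question}

Finally, Lemma \ref{lem:grid} uses that incomparable spaces have incomparable images.

\begin{question}
Do the lower bounds of Theorems \ref{thm:two} and \ref{thm:lubell} remain true for weak copies, that is, for images of injective order-preserving maps?
\end{question}

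\end{document}
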